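\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ld}{\operatorname{\underline{dens}}}

\begin{document}

\title{Frequently hypercyclic subspaces for weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted backward shifts on $\ell_p$ that have a hypercyclic subspace are
known, and so are those that are frequently hypercyclic. For frequently
hypercyclic subspaces, introduced by Bonilla and Grosse-Erdmann in 2012, Menet
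found examples of both existence and non-existence. In this article we give a
necessary and sufficient condition on the weights. In geometric terms, a
frequently hypercyclic shift on $\ell_p$ has a frequently hypercyclic subspace
exactly when some closed infinite-dimensional subspace contains no vector with
distributionally unbounded orbit. For non-increasing weights the condition is
the divergence of $\sum_n n^{-1}w_n^{-\delta n}$ for some $\delta>0$, which puts
the threshold at $w_n=1+(\log\log n)/n$. These results come from a
characterization that applies to every weighted shift on a Banach sequence space
with a basis.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a separable Banach space and $T:X\to X$ a continuous linear operator.
A \emph{hypercyclic subspace} for $T$ is a closed infinite-dimensional subspace
in which every non-zero vector has dense orbit. Such subspaces are well
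understood. Montes-Rodr\'iguez \cite{Mo} gave the basic existence criterion, and
Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'iguez \cite{GLM} obtained a
characterization for operators satisfying the Hypercyclicity Criterion. In
particular, a hypercyclic weighted shift $B_w$ on $\ell_p$ has a hypercyclic
subspace if and only if
\begin{equation}\label{eq:hc}
\sup_{n\ge1}\ \liminf_{k\to\infty}|w_{k-n+1}\cdots w_k|<\infty ;
\end{equation}
see \cite{LM,Me14}.

Frequent hypercyclicity, due to Bayart and Grivaux \cite{BG}, asks that the orbit
visit each non-empty open set along a set of times of positive lower density.
Bonilla and Grosse-Erdmann \cite{BGE12} introduced the corresponding
\emph{frequently hypercyclic subspaces}. They showed that one exists if $T$
satisfies the Frequent Hypercyclicity Criterion and all orbits starting in some
closed infinite-dimensional subspace tend to $0$. Menet \cite{Me15} gave further
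criteria for existence and for non-existence. With them he found a weighted shift
on $\ell_p$ that has a frequently hypercyclic subspace, and a frequently
hypercyclic one that has a hypercyclic subspace but no frequently hypercyclic
subspace. Bayart, Ernst and Menet \cite{BEM} proved non-existence for polynomials
in the differentiation operator. The upper density variant is studied in
\cite{BM,AABF}, and extension questions in \cite{CRV}.

These works leave a basic problem: \emph{which weighted shifts on $\ell_p$ have a
frequently hypercyclic subspace?} To our knowledge it has remained open, although
Bayart and Ruzsa \cite{BR} proved that $B_w$ is frequently hypercyclic if and
only if
\begin{equation}\label{eq:BR}
\sum_{n\ge1}|w_1\cdots w_n|^{-p}<\infty .
\end{equation}

We solve this problem in Theorem~\ref{thm:lp}. The shift $B_w$ has a frequently
hypercyclic subspace if and only if \eqref{eq:BR} holds and there is a set $A$ of
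positive lower density such that
\[
\liminf_{k\to\infty}\sum_{n\in A,\ n\le k}\sigma_n\,|w_{k-n+1}\cdots w_k|^p<\infty
\]
for every summable sequence $(\sigma_n)$ of non-negative numbers. For
non-increasing weights this reduces to a series test
(Theorem~\ref{thm:monotone}). Behind these results is a characterization for a
class of operators containing all weighted shifts on Banach sequence spaces with
a basis (Theorem~\ref{thm:general}). Along the way we remove the Frequent
Hypercyclicity Criterion from the Banach space case of the theorem of Bonilla and
Grosse-Erdmann (Corollary~\ref{cor:suff}).

Our approach is related to the work of Darji and Pires \cite{DP} on composition
operators, which builds on \cite{BR}. They read each return of an orbit to a ball
as a linear inequality on the coefficients of the operator, and use the positive
density of the returns to turn these inequalities into a summability statement.
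In the other direction, their Summability Condition allows one to discard a small
part of a function so that the rest has a summable orbit. Our Truncation Condition
abstracts this second step. In our proof, an averaging argument makes the returns
uniform over a whole subspace. Discarding small parts then converts bounded returns into returns near
$0$.

Some other debts should be recorded. The sufficiency of condition (d) in
Theorem~\ref{thm:lp} is in the spirit of the existence criterion of \cite{Me15};
the point here is its necessity and its translation into weights. The
non-existence proofs of \cite{Me15,BEM} find in every subspace an orbit that
stays large for too long, and we show that for frequently hypercyclic shifts on
$\ell_p$ there is no other obstruction. The perturbation of basic sequences comes
from \cite{Mo}, the use of entire functions of $T$ from \cite{Be}, and Baire
arguments for distributionally unbounded orbits from \cite{BBMP}.

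Section~2 fixes the terminology and recalls the results we quote. The main
theorems are stated in Section~3, illustrated in Section~4 and proved in
Section~5. Section~6 lists what remains open.

\section{Definitions and Background Results}

\subsection{Orbits and densities}

Throughout, $X$ is a separable infinite-dimensional Banach space, real or
complex, and $T$ is an operator on $X$. We put $\tau=\max\{1,\|T\|\}$. For
$A\subseteq\N_0$, $x\in X$ and $U\subseteq X$, let
\[
\ld A=\liminf_{N\to\infty}\frac{\#\big(A\cap[0,N)\big)}{N},\qquad
\cN(x,U)=\{n\in\N_0:T^nx\in U\}.
\]

\begin{definition}
A vector $x$ is frequently hypercyclic if $\ld\cN(x,U)>0$ for every non-empty
open set $U$. A frequently hypercyclic subspace is a closed infinite-dimensional
subspace whose non-zero vectors are all frequently hypercyclic.
\end{definition}

\begin{definition}
Let $S\subseteq\N_0$. A vector $x\in X$ is
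\begin{enumerate}[label=(\alph*)]
\item frequently bounded along $S$ if $\ld\{n\in S:\|T^nx\|\le R\}>0$ for some
$R>0$;
\item frequently null along $S$ if
$\inf_{\epsilon>0}\ld\{n\in S:\|T^nx\|<\epsilon\}>0$.
\end{enumerate}
When $S=\N_0$ we omit the words ``along $S$''.
\end{definition}

A vector fails to be frequently bounded exactly when $\|T^nx\|\to\infty$ along a
set of upper density $1$. In the language of \cite{BBMP}, its orbit is then
\emph{distributionally unbounded}.

We call $T$ \emph{ergodic} if it has an ergodic invariant Borel probability
measure with full support.

\begin{theorem}[Bourdon, B\`es; see {\cite[Chapter 2]{GP}}]\label{thm:bourdon}
If $T$ is hypercyclic and $P$ is a non-zero polynomial over the scalar field,
then $P(T)$ has dense range.
\end{theorem}

\subsection{Weighted shifts}

Let $X$ be a Banach sequence space in which the unit vectors $(e_k)_{k\ge0}$ form
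a basis. Given non-zero scalars $(w_k)_{k\ge1}$, the \emph{weighted shift} $B_w$
is defined by $B_we_0=0$ and $B_we_k=w_ke_{k-1}$. We always assume that it is
bounded. It is \emph{chaotic} if it is hypercyclic and has a dense set of
periodic points. On $c_0$ this happens if and only if
$|w_1\cdots w_n|\to\infty$; see \cite{GP}.

\begin{theorem}\label{thm:known}
Let $B_w$ be a weighted shift on $X$.
\begin{enumerate}[label=(\alph*)]
\item On $\ell_p$, $1\le p<\infty$, frequent hypercyclicity of $B_w$, chaos and
\eqref{eq:BR} are equivalent \cite{BR}.
\item If $(e_k)$ is unconditional and boundedly complete and $B_w$ is frequently
hypercyclic, then $B_w$ is chaotic \cite{CGM}.
\item If $(e_k)$ is unconditional and $B_w$ is chaotic, then $B_w$ satisfies the
Frequent Hypercyclicity Criterion \cite{BGE07}, and therefore is ergodic
\cite{MP}.
\end{enumerate}
\end{theorem}

\section{Statement of the Main Results}

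The first subsection deals with general operators. The second translates the
results into conditions on the weights of a shift.

\subsection{The Truncation Condition and frequently hypercyclic subspaces}

We begin with an existence theorem that needs no assumption on $T$.

\begin{theorem}[Sufficient condition]\label{thm:suff}
Let $y\in X$ and let $M_0$ be a closed infinite-dimensional subspace. Suppose
that every $x\in M_0$ is frequently null along $\cN(y,U)$ for every non-empty
open set $U$. Then $T$ has a frequently hypercyclic subspace.
\end{theorem}

\begin{corollary}\label{cor:suff}
Let $M_0$ be a closed infinite-dimensional subspace. In each of the following
cases, $T$ has a frequently hypercyclic subspace.
\begin{enumerate}[label=(\alph*)]
\item $T$ is frequently hypercyclic and $T^nx\to0$ for every $x\in M_0$.
\item $T$ is ergodic and every $x\in M_0$ is frequently null.
\end{enumerate}
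\end{corollary}

We say that $T$ satisfies the \emph{Truncation Condition} (TC) if there is
$K\ge1$ such that, for every $x\in X$ and $\epsilon>0$, some $u\in X$ satisfies
\begin{equation}\tag{TC}
\|x-u\|<\epsilon,\qquad T^nu\to0,\qquad
\|T^nu\|\le K\|T^nx\|\quad\text{for all }n\ge0 .
\end{equation}
This is the part of the Summability Condition of \cite{DP} that we need; see
Example~\ref{ex:SC}. \emph{Every weighted shift satisfies} (TC). Indeed, let
$P_m$ be the projection onto the span of $e_0,\dots,e_m$, with $P_m=0$ for $m<0$.
Then $B_w^nP_m=P_{m-n}B_w^n$, so we may take $K=\sup_m\|P_m\|$ and $u=P_mx$ with
$m$ large.

\begin{theorem}[Characterization, General Case]\label{thm:general}
Let $T$ satisfy {\rm(TC)}. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $T$ has a frequently hypercyclic subspace.
\item There are $y\in X$ and a closed infinite-dimensional subspace $M$ such that
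every $x\in M$ is frequently bounded along $\cN(y,U)$ for every non-empty open
set $U$.
\end{enumerate}
If $T$ is ergodic, they are also equivalent to the following.
\begin{enumerate}[label=(\alph*),start=3]
\item Some closed infinite-dimensional subspace consists of frequently bounded
vectors.
\end{enumerate}
\end{theorem}

\begin{corollary}
Suppose that $(e_k)$ is a boundedly complete unconditional basis of $X$. A
weighted shift on $X$ has a frequently hypercyclic subspace if and only if it is
chaotic and some closed infinite-dimensional subspace contains no vector with
distributionally unbounded orbit.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:general} with parts (b) and (c) of
Theorem~\ref{thm:known}.
\end{proof}

\subsection{Conditions on the weights}

Fix $1\le p<\infty$ and write
\[
d_k(n)=\|B_w^ne_k\|^p=
\begin{cases}
|w_{k-n+1}\cdots w_k|^p&\text{if }0\le n\le k,\\
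0&\text{if }n>k,
\end{cases}
\]
the empty product being $1$. For $x\in\ell_p$ we have
\begin{equation}\label{eq:linear}
\|B_w^nx\|^p=\sum_{k\ge0}d_k(n)\,|x(k)|^p .
\end{equation}

\begin{theorem}[Characterization on $\ell_p$]\label{thm:lp}
If $B_w$ has a frequently hypercyclic subspace in $\ell_p$, then \eqref{eq:BR}
holds. When \eqref{eq:BR} holds, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $B_w$ has a frequently hypercyclic subspace.
\item Some closed infinite-dimensional subspace consists of frequently bounded
vectors.
\item There is $A\subseteq\N_0$ with $\ld A>0$ such that, for every non-negative
$\sigma\in\ell_1(A)$,
\[
\liminf_{k\to\infty}\sum_{n\in A}\sigma_n\,d_k(n)<\infty .
\]
\item There are $A\subseteq\N_0$ with $\ld A>0$ and a closed infinite-dimensional
subspace $M_0$ such that, for every $x\in M_0$, $B_w^nx\to0$ as $n\to\infty$ in
$A$.
\end{enumerate}
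\end{theorem}

\begin{theorem}[Characterization, monotone weights]\label{thm:monotone}
Let $(w_n)$ be positive and non-increasing. Then $B_w$ has a frequently
hypercyclic subspace in $\ell_p$ if and only if \eqref{eq:BR} holds and
\begin{equation}\label{eq:series}
\sum_{n\ge1}\frac{1}{n\,w_n^{\delta n}}=\infty\qquad\text{for some }\delta>0 .
\end{equation}
\end{theorem}

On $c_0$, unlike on $\ell_p$, it is enough to look at unit vectors.

\begin{theorem}[Characterization on $c_0$]\label{thm:c0}
A weighted shift on $c_0$ has a frequently hypercyclic subspace if and only if
there are $y\in c_0$ and an infinite set $E\subseteq\N_0$ with the following
property: for every non-empty open set $U$, there is $A\subseteq\cN(y,U)$ with
$\ld A>0$ and
\[
\sup_{k\in E}\ \sup_{n\in A}\|B_w^ne_k\|<\infty .
\]
If $|w_1\cdots w_n|\to\infty$, this happens if and only if
$\liminf_k\sup_{n\in A}\|B_w^ne_k\|<\infty$ for some $A$ with $\ld A>0$.
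\end{theorem}

\section{Applications and Examples}

Our first example locates the threshold between the two behaviours found in
\cite{Me15}.

\begin{example}\label{ex:loglog}
Let $\alpha>0$, and let $(w_n)$ be a non-increasing sequence with
\[
w_n=1+\frac{(\log\log n)^{\alpha}}{n}\qquad\text{for all large }n .
\]
On $\ell_p$, the shift $B_w$ is frequently hypercyclic and has a hypercyclic
subspace. It has a frequently hypercyclic subspace if and only if $\alpha\le1$.
\end{example}

\begin{proof}
Since $n\log w_n\to\infty$, we have $w_1\cdots w_n\ge n^2$ for large $n$, which
gives \eqref{eq:BR}. Since $w_n\to1$, \eqref{eq:hc} holds. Moreover,
$n\log w_n\sim(\log\log n)^\alpha$. If $\alpha\le1$, then
$w_n^{n/2}\le\log n$ for large $n$, so \eqref{eq:series} holds with $\delta=1/2$.
If $\alpha>1$, then for each $\delta>0$ we have $w_n^{\delta n}\ge(\log n)^2$ for
large $n$, so \eqref{eq:series} fails. Now apply Theorem~\ref{thm:monotone}.
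\end{proof}

The next example shows that the sums in Theorem~\ref{thm:lp}(c) cannot be
replaced by suprema. It also shows that the criterion of \cite{BGE12} does not
detect the subspaces of Example~\ref{ex:loglog}.

\begin{example}
Let $w$ be as in Example~\ref{ex:loglog} with $\alpha\le1$. Then
$\sup_{n\in A}\|B_w^ne_k\|\to\infty$ as $k\to\infty$, for every $A$ with
$\ld A>0$. Hence $B_w$ has a frequently hypercyclic subspace in each $\ell_p$ but
none in $c_0$. Furthermore, every closed infinite-dimensional subspace of
$\ell_p$ contains a vector with unbounded orbit.
\end{example}

\begin{proof}
Let $0<c<\ld A$. For large $k$ there is $n\in A\cap[ck,k]$, and then
$\|B_w^ne_k\|\ge w_k^{ck}\to\infty$. The assertion on $c_0$ follows from
Theorem~\ref{thm:c0}.

Suppose that all orbits starting in a closed infinite-dimensional subspace
$M\subseteq\ell_p$ are bounded. By uniform boundedness there is $C$ with
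$\|B_w^kx\|\le C\|x\|$ for $x\in M$ and $k\ge0$. Looking at coordinate $0$ gives
$|x(k)|\le C\|x\|/(w_1\cdots w_k)$. For each $m$, the space $M$ contains a unit
vector vanishing on $[0,m)$. Thus $1\le C^p\sum_{k\ge m}(w_1\cdots w_k)^{-p}$ for
all $m$, contrary to \eqref{eq:BR}.
\end{proof}

Finally, we return to the operators of \cite{DP}. There the symbol is bijective,
and the obstruction met by unilateral shifts disappears.

\begin{example}\label{ex:SC}
Let $(Y,\mathcal B,\mu,f)$ be a measurable system in the sense of \cite{DP}, with
$L^p(Y)$ separable, and let $T_f\varphi=\varphi\circ f$. Assume the Summability
Condition: every set of finite measure has a subset $E$ of arbitrarily close
measure with $\sum_{n\in\Z}\mu(f^n(E))<\infty$. Then $T_f$ satisfies {\rm(TC)}
and has a frequently hypercyclic subspace.
\end{example}

\begin{proof}
Any $\varphi\in L^p(Y)$ is a limit of functions $u=\varphi\chi_E$, where
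$\varphi$ is bounded on $E$ and $\sum_n\mu(f^n(E))<\infty$. These satisfy
$T_f^nu\to0$ and $|u|\le|\varphi|$, so (TC) holds with $K=1$.

By \cite[Theorem 3.2]{DP}, $f$ is dissipative and $T_f$ is frequently
hypercyclic. Hence there is a wandering set $E$ such that the numbers
$m_n=\mu(f^{-n}(E))$ are finite, positive and tend to $0$. Infinitely many
$j\ge0$ satisfy $m_n\le m_j$ for all $n\ge j$. For these $j$, let $g_j$ be the
normalized indicator of $f^{-j}(E)$. For each $n\ge0$, the functions $T_f^ng_j$
have disjoint supports and norm at most $1$. Also, $T_f^ng_j\to0$ for each $j$.
So $T_f^n\to0$ pointwise on the closed span of the $g_j$, and
Corollary~\ref{cor:suff}(a) applies.
\end{proof}

\section{Proofs of the Main Results}

The first lemma makes bounded returns uniform over a subspace, and simultaneous
for three vectors.

\begin{lemma}\label{lem:uniform}
Let $S\subseteq\N_0$, and let $M\ne\{0\}$ be a closed subspace whose vectors are
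all frequently bounded along $S$. Then there are $C,\delta>0$ and $N_0$ such
that, for all $N\ge N_0$ and $x_1,x_2,x_3\in M$,
\[
\#\big\{n\in S\cap[0,N):\|T^nx_i\|\le C\|x_i\|\text{ for }i=1,2,3\big\}
\ge\delta N .
\]
\end{lemma}

\begin{proof}
For each integer $R\ge1$, let $F_R$ be the set of $x\in M$ such that
\[
\#\{n\in S\cap[0,N):\|T^nx\|\le R\}\ge N/R\qquad\text{for all }N\ge R .
\]
For fixed $N$ the inequality defines a finite union of closed sets, so $F_R$ is
closed. The sets $F_R$ cover $M$. By Baire's theorem, some $F_R$ contains a
closed ball of $M$ with centre $x_0$ and radius $3\rho>0$. Put $N_0=R$ and
$\delta=1/(2R)$.

We may assume that $\|x_i\|=1$ for $i=1,2,3$. For $t\in[0,1]^3$, the vector
$x(t)=x_0+\rho(t_1x_1+t_2x_2+t_3x_3)$ belongs to $F_R$. Consider the compact sets
\[
Q_n=\{t\in[0,1]^3:\|T^nx(t)\|\le R\},
\]
and denote Lebesgue measure by $|\cdot|$. For $N\ge R$, integration over $t$
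gives
\[
\sum_{n\in S\cap[0,N)}|Q_n|\ge2\delta N .
\]
Since $|Q_n|\le1$, at least $\delta N$ of these $n$ satisfy $|Q_n|\ge\delta$. Fix
such an $n$, and fix $i$. By Fubini's theorem, some line parallel to the $i$-th
axis meets $Q_n$ in a set of length at least $\delta$. That set contains two
points at distance at least $\delta$. Subtracting the corresponding vectors gives
$\rho\delta\|T^nx_i\|\le2R$. So we may take $C=2R/(\rho\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:suff}}

The hypothesis implies that $y$ is frequently hypercyclic. In particular,
$y\neq0$ and $T$ is hypercyclic.

We first note that $\phi(T)$ has dense range for every non-zero entire function
$\phi$ whose Taylor coefficients lie in the scalar field. Write $\phi=P\psi$,
where $P$ is the monic polynomial collecting the zeros of $\phi$ in the disc
$|z|\le\|T\|$. In the real case, $P$ and $\psi$ have real coefficients. The
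Taylor series of $1/\psi$ has radius of convergence greater than $\|T\|$, so
$\psi(T)$ is invertible. By Theorem~\ref{thm:bourdon}, $\phi(T)=P(T)\psi(T)$ has
dense range.

Let $(x_j^*)_{j\ge0}$ be norm-one functionals that separate the points of $X$.
For $x\in X$ define
\[
\phi_x(z)=\frac{1}{2e^{\|T\|}\|y\|}\sum_{j\ge0}x_j^*(x)\frac{z^j}{j!},
\qquad \Phi x=x+\phi_x(T)y .
\]
The map $\Phi$ is linear and $\|\Phi x-x\|\le\|x\|/2$. Hence $\Phi(M_0)$ is a
closed infinite-dimensional subspace.

Let $x\in M_0\setminus\{0\}$, $v\in X$ and $\epsilon>0$. Since $\phi_x\ne0$, the
open set
\[
U=\{u\in X:\|\phi_x(T)u-v\|<\epsilon\}
\]
is non-empty. By hypothesis, $\{n\in\cN(y,U):\|T^nx\|<\epsilon\}$ has positive
lower density. For $n$ in this set,
\[
\|T^n\Phi x-v\|\le\|T^nx\|+\|\phi_x(T)T^ny-v\|<2\epsilon .
\]
Thus $\Phi x$ is frequently hypercyclic. \qed

\subsection{Proof of Corollary \ref{cor:suff}}

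In case (a), apply Theorem~\ref{thm:suff} with any frequently hypercyclic vector
$y$.

In case (b), let $\mu$ be an ergodic invariant probability measure with full
support. Take a countable base of $X$ that is closed under finite unions. By
Birkhoff's theorem, some $y\in X$ visits each basic set with frequency equal to
its measure. Every open set $O$ is an increasing union of basic sets, so
$\ld\cN(y,O)\ge\mu(O)$.

Let $x\in M_0$, and put
$\delta=\inf_{\epsilon>0}\ld\{n:\|T^nx\|<\epsilon\}>0$. Let $U$ be non-empty and
open. Since $\mu(U)>0$, ergodicity provides $g\ge0$ such that
$O=\bigcup_{i=0}^gT^{-i}(U)$ satisfies $\mu(O)>1-\delta/2$. For every
$\epsilon>0$, the set
\[
D=\{n:T^ny\in O\text{ and }\|T^nx\|<\epsilon\tau^{-g}\}
\]
then has lower density at least $\delta/2$. For each $n\in D$ choose
$i(n)\in\{0,\dots,g\}$ with $T^{n+i(n)}y\in U$. We also have
$\|T^{n+i(n)}x\|<\epsilon$. The map $n\mapsto n+i(n)$ moves points by at most $g$
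and is at most $(g+1)$-to-one. Therefore
\[
\ld\{n\in\cN(y,U):\|T^nx\|<\epsilon\}\ge\frac{\delta}{2(g+1)} .
\]
This bound does not depend on $\epsilon$, so Theorem~\ref{thm:suff} applies. \qed

\subsection{Proof of Theorem \ref{thm:general}}

We need two lemmas. Only the second uses (TC).

\begin{lemma}\label{lem:anchor}
Let $M$ be a frequently hypercyclic subspace. There is $y\in M$ such that every
$x\in M$ is frequently bounded along $\cN(y,U)$ for every non-empty open set $U$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the family of closed balls with positive rational radius and
centre in a fixed countable dense set. For $V\in\mathcal V$ and an integer
$R\ge1$, let $F_{V,R}$ be the set of $z\in M$ such that
\[
\#\{n\in[0,N):T^nz\in V\}\ge N/R\qquad\text{for all }N\ge R .
\]
For fixed $V$, these sets are closed and cover $M\setminus\{0\}$. By Baire's
theorem, the union of their interiors relative to $M$ is open and dense in $M$.
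Choose $y$ in the intersection, over $V\in\mathcal V$, of these dense open sets.

Let $x\in M$ and let $U$ be non-empty and open. Choose $V\in\mathcal V$, with
centre $v$ and radius $\epsilon$, such that the closed ball with centre $v$ and
radius $3\epsilon$ lies in $U$. There are $R$ and $\rho>0$ with
$y+tx\in F_{V,R}$ for $0\le t\le\rho$. Put $L=2R$ and $t_l=2^{-l}\rho$ for
$1\le l\le L$.

For $N\ge R$, at least $LN/R=2N$ pairs $(n,l)$ with $0\le n<N$ satisfy
$T^n(y+t_lx)\in V$. The integers $n$ that occur in just one pair account for at
most $N$ pairs. So at least $N/L$ integers $n$ occur in two or more. For such an
$n$ there are $t<t'$ among the $t_l$ with $T^n(y+tx)\in V$ and
$T^n(y+t'x)\in V$. Since $t\le t'-t$,
\[
t\|T^nx\|\le(t'-t)\|T^nx\|\le2\epsilon .
\]
Hence $\|T^nx\|\le2\epsilon/t_L$ and $\|T^ny-v\|\le3\epsilon$. Thus
$\{n\in\cN(y,U):\|T^nx\|\le2\epsilon/t_L\}$ has lower density at least $1/L$.
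\end{proof}

\begin{lemma}\label{lem:trunc}
Let $T$ satisfy {\rm(TC)} and let $M$ be a closed infinite-dimensional subspace.
There is a closed infinite-dimensional subspace $M_0$ with the following
property. For every $S\subseteq\N_0$, if all vectors of $M$ are frequently
bounded along $S$, then all vectors of $M_0$ are frequently null along $S$.
\end{lemma}

\begin{proof}
Let $(x_j)_{j\ge1}$ be a normalized basic sequence in $M$, with basis constant
$\kappa$. Put $R_0=1$. Using (TC), choose successively a vector $u_j$ and then an
integer $R_j>jR_{j-1}$ such that
\begin{enumerate}[label=(\roman*)]
\item $\|x_j-u_j\|\le2^{-j}\tau^{-R_{j-1}}/(4\kappa)$;
\item $\|T^nu_j\|\le K\|T^nx_j\|$ for all $n\ge0$, and $T^nu_j\to0$;
\item $\|T^nu_j\|\le2^{-j}$ for all $n\ge R_j$.
\end{enumerate}
If $x=\sum_ja_jx_j$, then $|a_j|\le2\kappa\|x\|$. By (i), $Jx=\sum_ja_ju_j$ is
well defined and $\|Jx-x\|\le\|x\|/2$. Let $M_0$ be the image under $J$ of the
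closed span of the $x_j$. It is closed and infinite-dimensional.

Suppose that all vectors of $M$ are frequently bounded along $S$, and let
$C,\delta,N_0$ be given by Lemma~\ref{lem:uniform}. Fix $x=\sum_ja_jx_j$. Put
$z=Jx$, $a=\sup_j|a_j|$ and $r_j=\sum_{i>j}a_ix_i\in M$. Then $a_j\to0$ and
$r_j\to0$.

Let $N\ge N_0$ satisfy $R_{j-1}<N\le R_j$ with $j\ge3$, and write
\[
z=\sum_{i\le j-2}a_iu_i+\big(a_{j-1}u_{j-1}+a_ju_j+r_j\big)
+\sum_{i>j}a_i(u_i-x_i).
\]
We estimate the images of these three terms under $T^n$, for $R_{j-2}\le n<N$.
The first has norm at most
\[
\eta_j=a\sum_{i\le j-2}\ \sup_{m\ge R_{j-2}}\|T^mu_i\| .
\]
By (iii) the $i$-th summand is at most $2^{-i}$, and by (ii) it tends to $0$ as
$j\to\infty$. So $\eta_j\to0$. The third has norm at most $a2^{-j}$ by (i),
because $n<R_{i-1}$ for $i>j$.

For the second, apply Lemma~\ref{lem:uniform} to $x_{j-1},x_j,r_j$ and use (ii).
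We obtain at least $\delta N-R_{j-2}$ integers $n\in S\cap[R_{j-2},N)$ for which
\[
\|T^nz\|\le\eta_j+KC\big(|a_{j-1}|+|a_j|\big)+C\|r_j\|+a2^{-j}.
\]
As $N\to\infty$ we have $j\to\infty$, so the right-hand side tends to $0$, and so
does $R_{j-2}/N<1/(j-1)$. Hence $\ld\{n\in S:\|T^nz\|<\epsilon\}\ge\delta$ for
every $\epsilon>0$.
\end{proof}

We can now prove the theorem. Lemma~\ref{lem:anchor} gives (a)$\Rightarrow$(b).
For (b)$\Rightarrow$(a), apply Lemma~\ref{lem:trunc} to the sets $S=\cN(y,U)$ and
then use Theorem~\ref{thm:suff}. Taking $U=X$ gives (b)$\Rightarrow$(c). If $T$
is ergodic, (c)$\Rightarrow$(a) follows from Lemma~\ref{lem:trunc} with $S=\N_0$
and Corollary~\ref{cor:suff}(b). \qed

\subsection{Proof of Theorem \ref{thm:lp}}

So far, the times at which an orbit is bounded may depend on the vector. On
$\ell_p$ and $c_0$ we can remove this dependence.

\begin{lemma}\label{lem:common}
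Let $B_w$ act on $\ell_p$ or $c_0$, and let $M$ be a closed infinite-dimensional
subspace. There are integers $R_0<R_1<\cdots$ and vectors $u_j$ supported in
$[R_{j-1},R_j)$, with $\|u_j\|\ge1/2$, such that the following holds. If all
vectors of $M$ are frequently bounded along a set $S$, then there is
$A\subseteq S$ with
\[
\ld A>0\qquad\text{and}\qquad\sup_{j\ge1}\ \sup_{n\in A}\|B_w^nu_j\|<\infty .
\]
\end{lemma}

\begin{proof}
For each $m$, choose a unit vector $z_m\in M$ that vanishes on $[0,m)$. Passing
to a subsequence, we may assume that $\|B_w^nz_m\|$ converges for each $n$. Call
the limit $h(n)$. Put $R_0=1$. Given $R_{j-1}$, let $x_j$ be one of the $z_m$
that vanishes on $[0,R_{j-1})$ and satisfies
\begin{equation}\label{eq:h}
\big|\,\|B_w^nx_j\|-h(n)\big|\le1\qquad\text{for }0\le n<R_{j-1}.
\end{equation}
Then choose $R_j>jR_{j-1}$ so that the restriction $u_j$ of $x_j$ to
$[R_{j-1},R_j)$ has norm at least $1/2$. Note that
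$\|B_w^nu_j\|\le\|B_w^nx_j\|$ for all $n$.

Given $S$, let $C,\delta,N_0$ be as in Lemma~\ref{lem:uniform}, and define
\[
A=\{n\in S:\|B_w^nu_i\|\le C+2\text{ for all }i\}.
\]
Let $N\ge N_0$ satisfy $R_{j-1}<N\le R_j$ with $j\ge3$. At least
$\delta N-R_{j-2}$ integers $n\in S\cap[R_{j-2},N)$ satisfy $\|B_w^nx_i\|\le C$
for $i=j-1,j,j+1$. Each of them belongs to $A$. Indeed, $B_w^nu_i=0$ for
$i\le j-2$. For $i>j+1$, two uses of \eqref{eq:h} give
\[
\|B_w^nu_i\|\le h(n)+1\le\|B_w^nx_{j+1}\|+2\le C+2 .
\]
Since $R_{j-2}/N<1/(j-1)$, we conclude that $\ld A\ge\delta$.
\end{proof}

The first assertion of the theorem follows from Theorem~\ref{thm:known}(a).
Assume \eqref{eq:BR} from now on. Then $B_w$ is ergodic by
Theorem~\ref{thm:known}. The implication (a)$\Rightarrow$(b) is clear, and
(d)$\Rightarrow$(a) follows from Corollary~\ref{cor:suff}(b).

\medskip
\noindent\emph{Proof of $(b)\Rightarrow(c)$.}
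Lemma~\ref{lem:common} with $S=\N_0$ gives vectors $u_j$, a set $A$ and a
constant $C$ such that $\|B_w^nu_j\|^p\le C$ for all $j$ and all $n\in A$. Let
$\sigma\in\ell_1(A)$ be non-negative. By \eqref{eq:linear},
\[
\sum_k|u_j(k)|^p\sum_{n\in A}\sigma_nd_k(n)
=\sum_{n\in A}\sigma_n\|B_w^nu_j\|^p\le C\|\sigma\|_1 .
\]
Since $\sum_k|u_j(k)|^p\ge2^{-p}$, each interval $[R_{j-1},R_j)$ contains some
$k$ with $\sum_{n\in A}\sigma_nd_k(n)\le2^pC\|\sigma\|_1$. This proves (c).

\medskip
\noindent\emph{Proof of $(c)\Rightarrow(d)$.}
Regard each $d_k$, restricted to $A$, as a finitely supported element of the real
space $c_0(A)$. Let $\gamma_m$ be the distance from $0$ to the convex hull of
$\{d_k:k\ge m\}$. We claim that $(\gamma_m)$ is bounded.

If not, choose $m_i$ with $\gamma_{m_i}\ge i^3$. By the Hahn--Banach theorem,
there is $\sigma^{(i)}\in\ell_1(A)$ of norm $1$ with
\[
\sum_{n\in A}\sigma^{(i)}_nd_k(n)\ge i^3\qquad\text{for all }k\ge m_i .
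\]
The sequence $\sigma=\sum_ii^{-2}|\sigma^{(i)}|$ is non-negative and summable.
Since $d_k\ge0$, it satisfies $\sum_{n\in A}\sigma_nd_k(n)\ge i$ for $k\ge m_i$.
This contradicts (c) and proves the claim.

Let $C>\sup_m\gamma_m$. We can choose probability vectors $\pi_1,\pi_2,\dots$ on
$\N_0$, with finite and pairwise disjoint supports, such that
\[
\sum_k\pi_j(k)d_k(n)\le C\qquad\text{for all }j\text{ and all }n\in A .
\]
Put $v_j=\sum_k\pi_j(k)^{1/p}e_k$, and let $M_0$ be the closed span of these
disjointly supported unit vectors. Let $x=\sum_ja_jv_j\in M_0$, so that
$\sum_j|a_j|^p<\infty$. For $n\in A$, \eqref{eq:linear} gives
\[
\|B_w^nx\|^p\le C\sum_{j\,:\,\max\operatorname{supp}\pi_j\ge n}|a_j|^p ,
\]
and the right-hand side tends to $0$ as $n\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:monotone}}

By Theorem~\ref{thm:lp} we may assume \eqref{eq:BR}, and it remains to show that
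condition (c) of that theorem is equivalent to \eqref{eq:series}. Monotonicity
and \eqref{eq:BR} force $w_n>1$ for all $n$. Put $a_j=2^j\log w_{2^j}$. For
$2^j\le k<2^{j+1}$ we have $a_{j+1}/2\le k\log w_k\le2a_j$, and the sum of $1/k$
over this range lies between $1/2$ and $1$. Hence \eqref{eq:series} is equivalent
to
\begin{equation}\label{eq:dyadic}
\sum_{j\ge0}e^{-\delta a_j}=\infty\qquad\text{for some }\delta>0 .
\end{equation}

Suppose that \eqref{eq:dyadic} fails, so that in particular $a_j\to\infty$. Let
$\ld A>c>0$. For all large $j$ there is $n_j\in A\cap[c2^j,2^j]$. For
$2^j\le k<2^{j+1}$,
\[
d_k(n_j)\ge w_{2^{j+1}}^{\,pc2^j}=e^{pca_{j+1}/2}.
\]
Define $\sigma_n=\sum_{j\,:\,n_j=n}e^{-pca_{j+1}/4}$. Then $\sigma\in\ell_1(A)$.
For large $j$ and $2^j\le k<2^{j+1}$, we have
$\sum_{n\in A}\sigma_nd_k(n)\ge e^{pca_{j+1}/4}$, which tends to infinity. So (c)
fails.

Suppose now that the series in \eqref{eq:dyadic} diverges for a given $\delta$.
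Choose an integer $L\ge2$ with $p2^{2-L}\le\delta$. The series still diverges
along some residue class $I\subseteq\N_0$ modulo $L$. The set
\[
A=\N_0\cap\bigcup_{i\in I}\big(2^{i+1},2^{i+2}\big]
\]
has positive lower density. Put $k_j=2^{j+1}$.

Let $i,j\in I$ and $2^{i+1}<n\le2^{i+2}$. If $j\le i$, then $d_{k_j}(n)=0$.
Otherwise $j\ge i+L$, so $n\le2^j$ and every weight occurring in $d_{k_j}(n)$ is
at most $w_{2^j}$. With $s=2^{L+i-j}\in(0,1]$, we get
\[
d_{k_j}(n)\le\exp\big(p2^{i+2-j}a_j\big)\le\big(e^{\delta a_j}\big)^{s}
\le1+s\,e^{\delta a_j},
\]
where the last step uses $t^s\le1-s+st$ for $t>0$. For fixed $i$, the numbers
$2^{L+i-j}$ with $j\ge i+L$ add up to $2$. Therefore, for every finite set
$F\subseteq I$ and every $n\in A$,
\[
\sum_{j\in F}e^{-\delta a_j}d_{k_j}(n)\le\Sigma_F+2,
\qquad\text{where }\Sigma_F=\sum_{j\in F}e^{-\delta a_j}.
\]
By divergence, we can take $F$ with $\min F$ arbitrarily large and
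$\Sigma_F\ge1$. The right-hand side is then at most $3\Sigma_F$. Multiply by a
non-negative $\sigma\in\ell_1(A)$ and sum over $n$. We find $j\in F$ with
$\sum_{n\in A}\sigma_nd_{k_j}(n)\le3\|\sigma\|_1$. So (c) holds. \qed

\subsection{Proof of Theorem \ref{thm:c0}}

Let $M$ be a frequently hypercyclic subspace. Take $y$ from
Lemma~\ref{lem:anchor} and $(u_j)$ from Lemma~\ref{lem:common}. Choose $k_j$ with
$|u_j(k_j)|\ge1/2$. The $k_j$ are distinct, and
$\|B_w^ne_{k_j}\|\le2\|B_w^nu_j\|$ for all $n$. Applying Lemma~\ref{lem:common}
to the sets $S=\cN(y,U)$ shows that $y$ and $E=\{k_j:j\ge1\}$ have the required
property.

Conversely, let $y$ and $E$ have this property, and let $M$ be the closed span of
$\{e_k:k\in E\}$. For $x\in M$,
\[
\|B_w^nx\|\le\|x\|\sup_{k\in E}\|B_w^ne_k\| .
\]
So condition (b) of Theorem~\ref{thm:general} holds, and $B_w$ has a frequently
hypercyclic subspace.

For the last assertion, necessity follows by taking $U=c_0$. For sufficiency,
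choose an infinite set $E$ on which $\sup_{n\in A}\|B_w^ne_k\|$ is bounded. The
displayed inequality gives condition (c) of Theorem~\ref{thm:general}, and $B_w$
is ergodic by Theorem~\ref{thm:known}(c). \qed

\section{Problems and final comments}

We close with three questions that our arguments do not answer.

\begin{prob}
Does the implication $(c)\Rightarrow(a)$ of Theorem~\ref{thm:general} hold for
every operator satisfying the Frequent Hypercyclicity Criterion, without
{\rm(TC)}?
\end{prob}

\begin{prob}
For non-chaotic shifts on $c_0$, the condition in Theorem~\ref{thm:c0} involves a
frequently hypercyclic vector $y$. For frequently hypercyclic shifts, can it
always be replaced by the simpler condition of the chaotic case?
\end{prob}

\begin{prob}
Does Theorem~\ref{thm:general} extend to Fr\'echet spaces with a continuous norm?
\end{prob}

Concerning the last problem, our proofs rely on the Banach space structure in two
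essential ways. It lets us form entire functions of $T$, and it lets us pass from
the smallness of $T^nx$ to that of $T^{n+i}x$ in the same norm.

\end{document}
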